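\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\teta}{\vartheta}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ee}{_\varepsilon}
\newcommand{\barO}{\overline{\Omega}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\duav}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}~~}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

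\begin{document}

\title{A short proof of well-posedness and regularization\\
for the Penrose-Fife model with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and complete proof of the theorem of Miranville, Rocca,
Schimperna and Segatti on existence, uniqueness and instantaneous
regularization for the nonconserved Penrose-Fife system with coupled dynamic
boundary conditions and singular potentials. The regularization is deduced from
two inequalities which hold directly for weak solutions: the stability
inequality that gives uniqueness, and the entropy balance truncated at a moving
level. The first replaces the estimate on the time-differentiated system, and
the second replaces the Moser iteration.
\end{abstract}

\noindent
{\bf AMS (MOS) subject classification:} 35K61, 35K67, 35D30, 35B65, 80A22.

\section{Introduction}

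This paper concerns the Penrose-Fife model \cite{PF} for a phase transition in
a bounded domain $\Omega\subset\RR^3$ whose wall $\Gamma$ takes part in the
process. The absolute temperature $\teta$, the function $u=-1/\teta$ and the
phase parameter $\chi$ satisfy
\begin{align}
 \teta_t+\lambda_b(\chi)_t-\Delta u&=h_b
   &&\text{in }\Omega,\label{sys1}\\
 \teta_t+\lambda_\Gamma(\chi)_t-\Delta_\Gamma u+\dn u&=h_\Gamma
   &&\text{on }\Gamma,\\
 \chi_t-\Delta\chi+f_b(\chi)-\delta\chi&=\lambda_b'(\chi)u
   &&\text{in }\Omega,\\
 \chi_t-\Delta_\Gamma\chi+\dn\chi+f_\Gamma(\chi)-\delta\chi
   &=\lambda_\Gamma'(\chi)u &&\text{on }\Gamma.\label{sys4}
\end{align}
The functions $\lambda_b,\lambda_\Gamma$ describe the latent heat, and
$h_b,h_\Gamma$ are heat sources. The monotone functions $f_b,f_\Gamma$ may blow
up at finite values of $\chi$, as happens for the logarithmic potential.

The system was derived by Miranville, Rocca, Schimperna and Segatti
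\cite{MRSS}. Their main theorem states that the initial value problem has a
unique weak solution, that this solution satisfies the energy identity, and that
at positive times it is more regular and its temperature is bounded away from
zero. For Neumann conditions, well-posedness had been studied in
\cite{IKK,CGRS}. Lower bounds on the temperature were obtained by Moser
iteration in \cite{SSZ1} and, for a scalar equation with dynamic boundary
conditions, in \cite{SSZ2}; see also \cite{Sc}.

The proof in \cite{MRSS} is the only one known to us. Its regularization part
differentiates the phase equation in time, tests the heat equation by $tu_t$,
and then adapts the Moser scheme of \cite{SSZ1}. Such a scheme involves a
sequence of interpolation exponents, a sequence of starting times and, for
dynamic conditions, separate boundary norms (it is written out in
\cite[Sec.~3.1]{SSZ2}). These computations need smooth solutions. The
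approximation justifying them, the Moser argument and the details of uniqueness
are referred in \cite{MRSS} to other papers.

We prove the same theorem, under the same hypotheses, with three simplifications.
\begin{enumerate}
\item The inequality giving uniqueness is also applied to a solution and its
 time translate. This yields the bounds on $u$ in $H^1$ and on $\chi_t$.
 Neither $u_t$ nor $\chi_{tt}$ appears.
\item The lower bound on $\teta$ follows from the test function
 $(1/\teta-1/(k\min\{t,1\}))^+$, which is admissible for weak solutions. The
 motion of the level removes the initial datum from the estimate, at the cost of
 a bounded source term. What is left is a numerical recursion for the measure of
 a level set, with fixed exponents and on a fixed time interval.
\item Since these two arguments need no smoothness, the approximation has to
 deliver only a weak solution, and a simple truncation suffices. Bulk and
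 boundary are handled as a single measure space. After the linear
 preliminaries they are distinguished only in Lemma~\ref{lem:ell}.
\end{enumerate}

The ingredients have a history. Estimates in the dual of $H^1$ are the usual
route to uniqueness for Penrose-Fife systems; see \cite{KN,DK} and, for the
nonlinear latent heat, \cite{RS}, on which \cite{MRSS} relies. We claim no
novelty for that computation. Comparing a solution with its translates is
classical for monotone evolution equations \cite{Br}. The level set method is
due to De Giorgi and Stampacchia \cite{St}. It was applied to logarithmic
truncations of the temperature of a compressible fluid by Mellet and Vasseur
\cite{MV} and by Baer and Vasseur \cite{BV}, and these are the closest
precedents for the second point above. Heat fluxes with an added Fourier term,
which we use as an approximation, were studied in \cite{CL}. The compatibility
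of Yosida approximations in Lemma~\ref{lem:ell} is a variant of a lemma of
Calatroni and Colli \cite{CC}. Our contribution is the shorter route through
these tools. From the literature we use only linear elliptic theory, the
Aubin-Lions lemma and basic convex analysis. We do not discuss the other results
of \cite{MRSS}, such as upper bounds on $\teta$ and long-time behavior.

Section~\ref{sec:main} contains the hypotheses, some preliminary facts and the
statement of the theorem. The proof occupies Section~\ref{sec:proof}.

\section{Main assumptions and preliminary results}\label{sec:main}

Let $\Omega\subset\RR^3$ be smooth, bounded and connected, and let $m$ be the
sum of the Lebesgue measure on $\Omega$ and the surface measure on $\Gamma$. A
function on $\barO$ is thus a pair made of a bulk and a boundary component. We
write $\int v$ for $\int_{\barO}v\,\mathrm dm$, $\bar v$ for the corresponding
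mean value, $L^p$ for $L^p(\barO,m)$, and $\|\cdot\|_p$ for its norm. Set
\[
 \calH:=L^2,\qquad
 \calV:=\{v\in H^1(\Omega):v|_\Gamma\in H^1(\Gamma)\},\qquad
 \calW:=\{v\in H^2(\Omega):v|_\Gamma\in H^2(\Gamma)\}.
\]
The scalar product and norm of $\calH$ are $(\cdot,\cdot)$ and $\|\cdot\|$.
Identifying $v\in\calV$ with $(v,v|_\Gamma)$, we have compact and dense
embeddings $\calV\subset\calH\subset\calV'$, and continuous embeddings
$\calV\subset L^6$, $L^{3/2}\subset\calV'$, $\calW\subset L^\infty$. Define
$\calA:\calV\to\calV'$ by
\[
 \duav{\calA v,w}=a(v,w):=\int_\Omega\nabla v\cdot\nabla w
   +\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma w,
\]
and put $a(v):=a(v,v)$, $\|v\|_\calV^2:=\|v\|^2+a(v)$. If $\rho:\RR\to\RR$ is
Lipschitz and nondecreasing and $v\in\calV$, then $\rho(v)\in\calV$ and
$a(v,\rho(v))\ge0$. The letter $c$ denotes positive constants depending only on
$\Omega$, on the nonlinearities and on the exponent $q$ introduced below.

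The Poincar\'e inequality $\|v-\bar v\|_\calV\le c\,a(v)^{1/2}$ implies
\begin{equation}\label{poin}
 \|v\|_\calV\le c\big(k+a(v)^{1/2}\big)
 \quad\text{if }\ m\{|v|>k\}\le m(\barO)/2,\quad k\ge0,
\end{equation}
as one sees by integrating $|\bar v|\le k+|v-\bar v|$ over $\{|v|\le k\}$. With
$k=\exp(2E/m(\barO))$, Chebyshev's inequality gives the following variant of
\cite[Lemma~3.2]{SSZ1}:
\begin{equation}\label{logpoin}
 \|v\|_\calV\le c\big(\exp(cE)+a(v)^{1/2}\big)
 \quad\text{if }\ \int(\log|v|)^+\le E.
\end{equation}
On $\calV_0':=\{v\in\calV':\duav{v,1}=0\}$, let $\calN v$ be the solution with
zero mean of $\calA\calN v=v$, and use the equivalent norm
$\|v\|_*:=\duav{v,\calN v}^{1/2}$. For $v\in\calV_0'$ and $w\in\calV$ we have
$\duav{\calA w,\calN v}=\duav{v,w}$ and $\|\calA w\|_*^2=a(w)$.

If $v\in\calV$ and $\calA v\in\calH$, then $v\in\calW$ and
\begin{equation}\label{ellreg}
 \calA v=(-\Delta v,\,-\Delta_\Gamma v+\dn v),\qquad
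 \|v\|_\calW\le c\big(\|\calA v\|+\|v\|\big).
\end{equation}
Indeed, $\Delta v\in L^2(\Omega)$ gives $\dn v\in H^{-1/2}(\Gamma)$. The
boundary equation then gives $v|_\Gamma\in H^{3/2}(\Gamma)$, so that
$v\in H^2(\Omega)$. Hence $\dn v\in L^2(\Gamma)$ and $v|_\Gamma\in H^2(\Gamma)$.
Since $\dn:\calW\to L^2(\Gamma)$ is compact, Ehrling's lemma also yields
\begin{equation}\label{ehr}
 \|\dn v\|_{L^2(\Gamma)}\le\sigma\|\calA v\|+c_\sigma\|v\|
 \quad\text{for all }v\in\calW,\ \sigma>0.
\end{equation}

We now list the hypotheses of \cite{MRSS}. Here $i\in\{b,\Gamma\}$ and
$\delta\ge0$.
\begin{itemize}
\item[(A1)] $f_i$ is continuous and nondecreasing on an open interval
 $I_i\ni0$, $f_i(0)=0$, and $(f_i(r)-\delta r)\sign r\to+\infty$ at both ends
 of $I_i$.
\item[(A2)] $I_\Gamma\subseteq I_b$, and $f_bf_\Gamma\ge c_sf_b^2-C_s$ on
 $I_\Gamma$ for some $c_s>0$, $C_s\ge0$.
\item[(A3)] $\lambda_i\in C^2(I_i)$ and $\lambda_i''$ is bounded.
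\end{itemize}
By (A1), $f_i$ is a maximal monotone graph, and $f_i=\partial F_i$ for a convex
lower semicontinuous $F_i:\RR\to[0,+\infty]$ with $F_i(0)=0$. We extend
$\lambda_i$ to $\RR$ so that $\lambda_i'$ is Lipschitz. We write $f(v)$ for the
function equal to $f_b(v)$ in $\Omega$ and to $f_\Gamma(v)$ on $\Gamma$, and
likewise $F(v)$, $\lambda(v)$. Let $j(r):=r-\log r$ for $r>0$ and
$j(r):=+\infty$ otherwise; note that $j(r)\ge|\log r|$ for $r>0$. The energy is
\[
 \calE[\teta,\chi]:=\frac12a(\chi)
  +\int\Big(j(\teta)+\lambda(\chi)+F(\chi)-\frac\delta2\chi^2\Big).
\]
\begin{itemize}
\item[(A4)] $\teta_0\in\calH$, $\teta_0>0$ a.e., $\log\teta_0\in L^1$;
 $\chi_0\in\calV$, $F(\chi_0)\in L^1$; $h=(h_b,h_\Gamma)\in L^2(0,T;\calH)$
 and $\int h(t)=0$ for a.e.~$t$.
\item[(A5)] $\calE[\teta,\chi]\ge c_\calV\|\chi\|_\calV^2-c_0$ for all
 $(\teta,\chi)$, with constants $c_\calV>0$, $c_0\in\RR$.
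\end{itemize}
We set $\EE_0:=\calE[\teta_0,\chi_0]$, which is finite.

Two standard results will be used. The first is the Aubin-Lions lemma \cite{Si}:
if $X\subset B\subset Y$ are Banach spaces and the first embedding is compact,
then bounded sets of $L^2(0,T;X)\cap H^1(0,T;Y)$ are relatively compact in
$L^2(0,T;B)$, and those of $L^\infty(0,T;X)\cap H^1(0,T;Y)$ are relatively
compact in $C([0,T];B)$.

The second is the chain rule \cite[Lemme~3.3]{Br}. Let $\Phi$ be proper, convex
and lower semicontinuous on a Hilbert space $Y$, let $y\in H^1(0,T;Y)$, and let
$w\in L^2(0,T;Y')$ satisfy $w\in\partial\Phi(y)$ a.e. Then $\Phi(y)$ is
absolutely continuous on $[0,T]$, with derivative $\duav{w,y_t}$. With
$Y=\calH$, this applies to $\frac12a(v)$ and to $\int F(v)$. We also need the
following case.

\begin{lemm}\label{lem:chain}
Let $\psi:\RR\to[0,+\infty]$ be convex and lower semicontinuous, with
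$\psi(1)<\infty$. Let $y\in H^1(0,T;\calV')\cap L^\infty(0,T;\calH)$ and
$w\in L^2(0,T;\calV)$, with $w\in\partial\psi(y)$ a.e. Then $\int\psi(y)$ is
absolutely continuous on $[0,T]$ and $\ddt\int\psi(y)=\duav{y_t,w}$.
\end{lemm}
\begin{proof}
Take $Y=\calV'$. Let $\Phi(v)=\int\psi(v)$ on a closed ball of $\calH$
containing the values of $y$, and $\Phi=+\infty$ elsewhere. On that ball,
convergence in $\calV'$ implies weak convergence in $\calH$, so $\Phi$ is lower
semicontinuous. For a.e.~$t$, $\Phi(y)$ is finite because
$\psi(y)\le\psi(1)+w(y-1)$, and integrating the pointwise subgradient inequality
gives $w\in\partial\Phi(y)$.
\end{proof}

For $\epsi\in(0,1)$, let $f_{i,\epsi}$ be the Yosida approximation of $f_i$,
defined by $f_{i,\epsi}(r)=f_i(s)$ where $s+\epsi f_i(s)=r$. It is Lipschitz,
nondecreasing and zero at $0$. Moreover $|f_{i,\epsi}|\le|f_i|$ and
$f_{i,\epsi}\to f_i$ on $I_i$, and the primitive vanishing at $0$ satisfies
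$0\le F_{i,\epsi}\le F_i$ (see \cite[Ch.~II]{Br}). The next lemma is the only
place where the inequality in (A2) is used.

\begin{lemm}\label{lem:ell}
For all $v\in\calW$ and $\epsi\in(0,1)$,
\begin{equation}\label{ell}
 \|v\|_\calW+\|f\ee(v)\|\le c\big(1+\|v\|+\|\calA v+f\ee(v)\|\big).
\end{equation}
The same holds with $f$ in place of $f\ee$ whenever $f(v)\in\calH$.
\end{lemm}
\begin{proof}
By (A2), $|f_b|\le K(1+|f_\Gamma|)$ on $I_\Gamma$ for some $K\ge1$. The Yosida
approximations satisfy the same inequality on $\RR$. Indeed, write $r\ge0$ as
$r=s+\epsi f_b(s)=s'+\epsi f_\Gamma(s')$. If $s\le s'$, then
$0\le f_b(s)\le f_b(s')\le K(1+f_\Gamma(s'))$. If $s>s'$, then
$0\le f_b(s)<f_\Gamma(s')$. The case $r<0$ is symmetric. Integrating by parts
and dropping the nonnegative gradient terms, we get
\[
 (\calA v,f\ee(v))\ge
 \int_\Gamma\dn v\,\big(f_{\Gamma,\epsi}(v)-f_{b,\epsi}(v)\big)
 \ge-c\|\dn v\|_{L^2(\Gamma)}\big(1+\|f\ee(v)\|\big).
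\]
Therefore
\[
 \|\calA v+f\ee(v)\|^2\ge\|\calA v\|^2+\tfrac12\|f\ee(v)\|^2
   -c\big(1+\|\dn v\|_{L^2(\Gamma)}^2\big),
\]
and \eqref{ell} follows from \eqref{ehr} and \eqref{ellreg}. The last assertion
follows by dominated convergence as $\epsi\to0$.
\end{proof}

\subsection{Weak solutions}

We call Problem~(P) the initial value problem for \eqref{sys1}--\eqref{sys4}.

\begin{defi}\label{def:weak}
A weak solution to Problem~{\rm(P)} is a pair $(\teta,\chi)$ such that
$\teta>0$ a.e.,
\begin{gather*}
 \teta\in H^1(0,T;\calV')\cap L^\infty(0,T;\calH),\quad
 \log\teta\in L^\infty(0,T;L^1),\quad u:=-1/\teta\in L^2(0,T;\calV),\\
 \chi\in H^1(0,T;\calH)\cap L^\infty(0,T;\calV)\cap L^2(0,T;\calW),\quad
 f(\chi)\in L^2(0,T;\calH),
\end{gather*}
$(\teta,\chi)(0)=(\teta_0,\chi_0)$ and, a.e.~in $(0,T)$,
\begin{align}
 \teta_t+\lambda(\chi)_t+\calA u&=h&&\text{in }\calV',\label{heat}\\
 \chi_t+\calA\chi+f(\chi)-\delta\chi&=\lambda'(\chi)u
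   &&\text{in }\calH.\label{phase}
\end{align}
\end{defi}

This is the notion used in \cite{MRSS}, where the boundary component of $\teta$
is called $\eta$. The nonlinear terms are well defined: since $\lambda'$ is
Lipschitz and $\lambda(\chi)_t=\lambda'(\chi)\chi_t$, we have
\begin{equation}\label{prod}
 \|\lambda'(\chi)u\|\le c(1+\|\chi\|_\calV)\|u\|_\calV,\qquad
 \|\lambda(\chi)_t\|_{\calV'}\le c(1+\|\chi\|_\calV)\|\chi_t\|.
\end{equation}

\subsection{Existence, uniqueness and regularization}

The following is the main theorem of \cite{MRSS} (Theorem~3.4 in the arXiv
version, where $q=3+\epsilon$).

\begin{teor}\label{teo:main}
Assume {\rm(A1)--(A5)}. Then Problem~{\rm(P)} has a unique weak solution, and
for every $t\in[0,T]$
\begin{equation}\label{energy}
 \calE[\teta(t),\chi(t)]+\int_0^t\big(a(u)+\|\chi_t\|^2\big)
 =\EE_0+\int_0^t(h,u).
\end{equation}
If moreover
\begin{equation}\label{hreg}
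 h\in H^1(0,T;\calV')\cap L^2(0,T;L^q)\quad\text{for some }q>3,
\end{equation}
then, for every $\tau\in(0,T)$,
\begin{align}
 \|u\|_{L^\infty(\tau,T;\calV)}+\|\chi\|_{L^\infty(\tau,T;\calW)}
  +\|f(\chi)\|_{L^\infty(\tau,T;\calH)}&\le Q(\EE_0,\tau^{-1}),\label{reg1}\\
 \|u\|_{L^\infty(\tau,T;L^\infty)}&\le Q(\EE_0,\tau^{-1}).\label{reg2}
\end{align}
The function $Q$ is increasing in both arguments. It depends only on $\Omega$,
the nonlinearities, $q$ and the norm of $h$ in \eqref{hreg}, and not otherwise
on $T$.
\end{teor}

Each norm in \eqref{reg1}--\eqref{reg2} controls both the bulk and the boundary
component.

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{teo:main}: approximation and a priori estimates}

For $\epsi\in(0,1)$, let $\beta\ee(r):=-1/\max\{r,\epsi\}$. This function is
bounded, Lipschitz and nondecreasing on $\RR$. With the initial data
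$(\teta_0,\chi_0)$, we consider
\begin{align}
 \teta_t+\epsi\calA\teta+\calA u&=g:=h-\lambda'(\chi)\chi_t,
   \qquad u=\beta\ee(\teta),\label{heate}\\
 \chi_t+\calA\chi+f\ee(\chi)&=\delta\chi+\lambda'(\chi)u.\label{phasee}
\end{align}

\step{Solution for fixed $\epsi$}
Project both equations on the span of the first $n$ eigenfunctions of $\calA$.
The projections are orthogonal in both $\calH$ and $\calV$. After substituting
the second equation in the first, we have a locally Lipschitz system of ODEs
with an $L^2$ forcing term. Let $(\teta_n,\chi_n)$ be its solution with the
projected initial data.

The lower order terms in \eqref{phasee} are bounded by $c\ee(1+|\chi_n|)$,
whatever $\teta_n$ is. Testing by $\partial_t\chi_n$ and using Gronwall's lemma,
we bound $\chi_n$ in $H^1(0,T;\calH)\cap L^\infty(0,T;\calV)$. The equation and
\eqref{ellreg} then bound it in $L^2(0,T;\calW)$. By \eqref{prod}, $g_n$ is
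bounded in $L^2(0,T;\calV')$. Testing \eqref{heate} by $\teta_n$ and using
$a(\beta\ee(\teta_n),\teta_n)\ge0$, we bound $\teta_n$ in
$L^\infty(0,T;\calH)\cap L^2(0,T;\calV)$. Hence $\beta\ee(\teta_n)$ is bounded
in $L^2(0,T;\calV)$ and $\partial_t\teta_n$ in $L^2(0,T;\calV')$.

The solutions are therefore global, and along a subsequence $\teta_n$ and
$\chi_n$ converge weakly in the spaces above and strongly in $L^2(0,T;\calH)$.
Since $\beta\ee$, $f\ee$ and $\lambda'$ are Lipschitz, the limit solves
\eqref{heate}--\eqref{phasee}. We omit its index $\epsi$ in the next two steps,
where $C$ may depend on all the data and on $T$, but not on $\epsi$.

\step{Energy estimate}
Let $j\ee(r):=1+\int_1^r(1+\beta\ee)$. This convex function equals $j$ on
$[\epsi,\infty)$ and is affine and decreasing on $(-\infty,\epsi]$. Thus
$\big|\log|\beta\ee|\big|\le j\ee\le j$. Test \eqref{heate} by
$1+u=j\ee'(\teta)$ and \eqref{phasee} by $\chi_t$, and add. The terms
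$\int\lambda'(\chi)\chi_tu$ cancel, and $a(\teta,u)\ge0$. As $h$ has zero mean,
\begin{align*}
 \ddt\Big(\int\big(j\ee(\teta)+F\ee(\chi)\big)+\frac12\|\chi\|_\calV^2\Big)
   &+a(u)+\|\chi_t\|^2
 \le(h,u-\bar u)+\big((1+\delta)\chi-\lambda'(\chi),\chi_t\big)\\
 &\le\frac12\big(a(u)+\|\chi_t\|^2\big)+c\big(1+\|h\|^2+\|\chi\|^2\big).
\end{align*}
Gronwall's lemma, followed by \eqref{logpoin}, gives
\begin{equation}\label{est1}
 \|u\|_{L^2(0,T;\calV)}+\|\chi\|_{H^1(0,T;\calH)\cap L^\infty(0,T;\calV)}\le C.
\end{equation}

\step{Remaining estimates}
By \eqref{est1} and \eqref{prod}, $\calA\chi+f\ee(\chi)$ is bounded in
$L^2(0,T;\calH)$. Lemma~\ref{lem:ell} yields
\begin{equation}\label{est2}
 \|\chi\|_{L^2(0,T;\calW)}+\|f\ee(\chi)\|_{L^2(0,T;\calH)}\le C.
\end{equation}
Since $\calW\subset L^\infty$, $g$ is bounded in $L^1(0,T;\calH)$, as well as in
$L^2(0,T;\calV')$. Testing \eqref{heate} by $\teta$, we get
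$\frac12\ddt\|\teta\|^2+\epsi a(\teta)\le\|g\|\,\|\teta\|$. This and the
equation give
\begin{equation}\label{est3}
 \|\teta\|_{L^\infty(0,T;\calH)}+\epsi\int_0^Ta(\teta)
  +\|\teta_t\|_{L^2(0,T;\calV')}\le C.
\end{equation}

\subsection{Proof of Theorem~\ref{teo:main}: passage to the limit}

Along a sequence $\epsi\to0$, the functions $\teta\ee,u\ee,\chi\ee$ and
$f\ee(\chi\ee)$ converge weakly, or weakly star, in the spaces of
\eqref{est1}--\eqref{est3} to limits $\teta,u,\chi$ and $\xi$. By the
Aubin-Lions lemma,
\[
 \teta\ee\to\teta\ \text{ in }C([0,T];\calV'),\qquad
 \chi\ee\to\chi\ \text{ in }C([0,T];\calH).
\]
Moreover, $\epsi\calA\teta\ee\to0$ in $L^2(0,T;\calV')$. The products
$\lambda'(\chi\ee)u\ee$ and $\lambda'(\chi\ee)\partial_t\chi\ee$ converge to the
expected limits, because the first factor converges strongly and the second
weakly in $L^2(0,T;\calH)$, and \eqref{prod} bounds them. We obtain the initial
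conditions and \eqref{heat}--\eqref{phase}, with $\xi$ in place of $f(\chi)$.

To identify $u$, fix $r>0$ and a nonnegative $\phi\in C^1([0,T]\times\barO)$.
For $\epsi<r$, the monotonicity of $\beta\ee$ gives
\[
 \int_0^T\big\langle\teta\ee-r,\ \phi\,(u\ee+1/r)\big\rangle\ge0.
\]
The first factor converges strongly in $L^2(0,T;\calV')$ and the second weakly
in $L^2(0,T;\calV)$. As $\phi$ is arbitrary, $(\teta-r)(u+1/r)\ge0$ a.e.,
simultaneously for all rational $r>0$ and hence for all $r>0$. The graph of
$r\mapsto-1/r$ on $(0,\infty)$ is maximal monotone, so $\teta>0$ and
$u=-1/\teta$ a.e. The same argument, applied to
$(\chi\ee-r)(f_{i,\epsi}(\chi\ee)-f_{i,\epsi}(r))\ge0$ for $r\in I_i$, gives
$\xi=f(\chi)$.

\step{Energy identity}
Apply Lemma~\ref{lem:chain} with $\psi=j$, $y=\teta$, $w=1+u$. It shows that
$\int j(\teta)$ is absolutely continuous on $[0,T]$. In particular
$\log\teta\in L^\infty(0,T;L^1)$, so $(\teta,\chi)$ is a weak solution. Testing
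\eqref{heat} by $1+u$ and \eqref{phase} by $\chi_t$, the chain rule gives
\begin{align*}
 \ddt\int\big(j(\teta)+\lambda(\chi)\big)+a(u)
   &=(h,u)-\int\lambda'(\chi)\chi_tu,\\
 \ddt\Big(\frac12a(\chi)+\int\Big(F(\chi)-\frac\delta2\chi^2\Big)\Big)
   +\|\chi_t\|^2&=\int\lambda'(\chi)\chi_tu.
\end{align*}
Adding and integrating in time, we obtain \eqref{energy}.

\subsection{Proof of Theorem~\ref{teo:main}: uniqueness and regularity}

From now on we work only with weak solutions. The internal energy
$e:=\teta+\lambda(\chi)$ belongs to $H^1(0,T;\calV')\cap L^\infty(0,T;\calH)$
and solves $e_t+\calA u=h$. In particular, $\int e$ is constant in time.

\begin{lemm}\label{lem:stab}
Let $(\teta_k,\chi_k)$, $k=1,2$, be weak solutions on the same time interval,
with sources $h_k$ of zero mean and with $\int e_1=\int e_2$. Then
$D:=\|e_1-e_2\|_*^2+\|\chi_1-\chi_2\|^2$ satisfies
\begin{equation}\label{stab}
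 D'+\|\chi_1-\chi_2\|_\calV^2
 \le c\big(1+\|u_1\|_\calV^2+\|u_2\|_\calV^2\big)D+\|h_1-h_2\|_*^2.
\end{equation}
\end{lemm}
\begin{proof}
In this proof, $e,\teta,u,\chi,h$ denote the differences. Test the difference of
the heat equations by $\calN e$ and that of the phase equations by $\chi$, and
add:
\[
 \frac12D'+a(\chi)+(\teta,u)+\big(f(\chi_1)-f(\chi_2),\chi\big)
 =\delta\|\chi\|^2+\duav{h,\calN e}+\int R,
\]
where
\begin{align*}
 R&=\big(\lambda'(\chi_1)u_1-\lambda'(\chi_2)u_2\big)\chi
    -\big(\lambda(\chi_1)-\lambda(\chi_2)\big)u\\
  &=u_1\big[\lambda(\chi_2)-\lambda(\chi_1)+\lambda'(\chi_1)\chi\big]
   +u_2\big[\lambda(\chi_1)-\lambda(\chi_2)-\lambda'(\chi_2)\chi\big].
\end{align*}
The last two terms on the left-hand side are nonnegative by monotonicity. The
square brackets are Taylor remainders, bounded by $c\chi^2$. Hence
\[
 \int|R|\le c\big(\|u_1\|_3+\|u_2\|_3\big)\|\chi\|\,\|\chi\|_6
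 \le\frac12\|\chi\|_\calV^2
   +c\big(\|u_1\|_\calV^2+\|u_2\|_\calV^2\big)\|\chi\|^2.
\]
Since $\duav{h,\calN e}\le\frac12\|h\|_*^2+\frac12\|e\|_*^2$, we get
\eqref{stab}.
\end{proof}

\step{Uniqueness}
For two solutions with the same data, \eqref{stab} and Gronwall's lemma give
$D\equiv0$. Thus $\chi_1=\chi_2$ and $e_1=e_2$, whence $\teta_1=\teta_2$.

\step{Regularization by time translations}
Assume \eqref{hreg} and set $\zeta(t):=\min\{t,1\}$. We denote by $Q_0$ any
bound that increases with $\EE_0$ and has the other dependences allowed for $Q$.
It does not depend on $\tau$. By (A5),
\[
 \calE[\teta,\chi]=\int(j(\teta)-1)+\calE[1,\chi]
 \ge\int|\log\teta|+c_\calV\|\chi\|_\calV^2-c.
\]
Since $(h,u)\le\frac12a(u)+c\|h\|^2$, \eqref{energy} and \eqref{logpoin} give
\begin{equation}\label{glob}
 \sup_t\big(\|\log\teta\|_1+\|\chi\|_\calV\big)
  +\int_0^T\big(a(u)+\|\chi_t\|^2\big)\le Q_0,\qquad
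 \|u\|_\calV^2\le Q_0\big(1+a(u)\big).
\end{equation}
As $\|e_t\|_*\le a(u)^{1/2}+\|h\|_*$, we also have $\int_0^T\|e_t\|_*^2\le Q_0$.

For $s\in(0,T)$, put $\partial^sv(t):=(v(t+s)-v(t))/s$ and
$D_s:=\|\partial^se\|_*^2+\|\partial^s\chi\|^2$ on $(0,T-s)$. Apply
Lemma~\ref{lem:stab} to the solution and its translate by $s$, and multiply by
$\zeta/s^2$. Using \eqref{glob} and $0\le\zeta,\zeta'\le1$, we find
\[
 (\zeta D_s)'+\zeta\|\partial^s\chi\|_\calV^2
 \le Q_0\big[a(u(\cdot+s))+a(u)\big]\zeta D_s
   +\big[Q_0D_s+\|\partial^sh\|_*^2\big].
\]
The $L^2$-norm of a difference quotient is at most that of the derivative. Hence
both square brackets are bounded by $Q_0$ in $L^1(0,T-s)$. Since $\zeta(0)=0$,
Gronwall's lemma and the limit $s\to0$ yield
\begin{equation}\label{smooth}
 \esssup_{t}\ \zeta\big(\|e_t\|_*^2+\|\chi_t\|^2\big)
  +\int_0^T\zeta\|\chi_t\|_\calV^2\le Q_0.
\end{equation}
Also $\zeta\|h\|_*^2\le\int_0^T(2\|h\|_*^2+\|h_t\|_*^2)\le Q_0$. From
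$a(u)^{1/2}=\|h-e_t\|_*$ and \eqref{glob} we deduce
$\zeta\|u\|_\calV^2\le Q_0$. Finally, by \eqref{prod}, Lemma~\ref{lem:ell}
applied to $\calA\chi+f(\chi)=\delta\chi+\lambda'(\chi)u-\chi_t$ gives
$\zeta(\|\chi\|_\calW^2+\|f(\chi)\|^2)\le Q_0$. This proves \eqref{reg1}.

\step{Lower bound on the temperature}
This is a property of the heat equation alone.

\begin{lemm}\label{lem:low}
Let $\teta\in H^1(0,T;\calV')\cap L^\infty(0,T;\calH)$ be positive a.e., with
$u=-1/\teta\in L^2(0,T;\calV)$ and $\teta_t+\calA u=g$. Suppose that, for some
$q>3$,
\[
 \|g\|_{L^2(0,T;L^q)}\le G,\qquad\|\log\teta\|_{L^\infty(0,T;L^1)}\le E.
\]
Then $\teta\ge\kappa\min\{t,1\}$ a.e., where $\kappa>0$ depends only on
$\Omega,q,G,E$ and decreases with $G$ and $E$.
\end{lemm}
\begin{proof}
For $k\in(0,1)$, set $M(k):=\esssup_t m\{\teta(t)<k\zeta(t)\}$. By Chebyshev's
inequality,
\begin{equation}\label{cheb}
 M(k)\le E/|\log k|.
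\end{equation}
We consider only $k$ so small that the right-hand side is at most $m(\barO)/2$.
Let $\psi(r):=j(\min\{r,1\})-1$. This function is convex and nonnegative, and
\begin{equation}\label{psi}
 \tfrac12(1-r)^2\le\psi(r)\le1/r\quad\text{for }0<r\le1,\qquad
 \psi(r)=0\quad\text{for }r\ge1.
\end{equation}
Put $\ell:=k\zeta$, $y:=\teta/\ell$ and $w:=(-u-1/\ell)^+$. Then
\[
 \psi'(y)=-\ell w,\qquad \ell y_t=\teta_t-\ell'y,\qquad a(u,w)=-a(w),
\]
and $\{w>0\}=\{y<1\}$ has measure at most $M(k)$ for a.e.~$t$. By \eqref{poin},
$\|w\|_6\le c\,a(w)^{1/2}$. On every interval $(s,T)$ with $s>0$,
Lemma~\ref{lem:chain} and H\"older's inequality give
\begin{align*}
 \ddt\int\psi(y)+a(w)&=(\ell'y-g,w)\le\int(\zeta'+|g|)\,w\\
 &\le c\big(\zeta'+\|g\|_q\big)\,M(k)^{\frac56-\frac1q}\,\|w\|_6\\
 &\le a(w)+c\big(\zeta'+\|g\|_q\big)^2M(k)^{1+\gamma},
 \qquad\gamma:=\frac23-\frac2q>0.
\end{align*}
By \eqref{psi}, $\int\psi(y(s))\le s\|u(s)\|_1$ for a.e.~$s$. This tends to zero
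along a sequence $s\to0$, because $\|u\|_1$ is integrable in time. Since
$\int_0^T(\zeta')^2\le1$, we conclude that
\[
 \int\psi(y(t))\le c(1+G^2)M(k)^{1+\gamma}\quad\text{for all }t\in(0,T].
\]
If $0<k'<k$, then $\psi(y)\ge\frac12(1-k'/k)^2$ on $\{\teta<k'\zeta\}$. Thus
\[
 (1-k'/k)^2M(k')\le c(1+G^2)M(k)^{1+\gamma}.
\]
Take $k_n:=\kappa(1+2^{-n})$, so that $1-k_{n+1}/k_n\ge2^{-n-2}$. The numbers
$M_n:=M(k_n)$ satisfy
\[
 M_{n+1}\le B\,4^nM_n^{1+\gamma},\qquad B:=c(1+G^2).
\]
Choose $\kappa\in(0,1/2)$ so small that
$E/|\log2\kappa|\le\min\{m(\barO)/2,\,(4^{1/\gamma}B)^{-1/\gamma}\}$. By
\eqref{cheb}, $BM_0^\gamma\le4^{-1/\gamma}$, and induction gives
$M_n\le4^{-n/\gamma}M_0$. Hence $M(\kappa)\le\inf_nM_n=0$.
\end{proof}

To finish the proof of the theorem, we may assume $q\le6$ in \eqref{hreg}. The
source $g=h-\lambda'(\chi)\chi_t$ satisfies
\[
 \|g\|_q\le\|h\|_q+c\big(1+\|\chi\|_\calW\big)\|\chi_t\|_\calV.
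\]
By \eqref{reg1}, used with $\tau/2$, and by \eqref{smooth}, its norm in
$L^2(\tau/2,T;L^q)$ is at most $Q(\EE_0,\tau^{-1})$. By \eqref{glob},
$\|\log\teta\|_1\le Q_0$. Lemma~\ref{lem:low}, applied with initial time
$\tau/2$, gives $\teta\ge\kappa\min\{\tau/2,1\}$ a.e.~in $(\tau,T)\times\barO$,
with $1/\kappa\le Q(\EE_0,\tau^{-1})$. This is \eqref{reg2}.\qed

\begin{osse}
Assumption (A5) was used only in \eqref{glob}, to obtain bounds independent of
$T$. Existence, uniqueness and the energy identity hold without it.
\end{osse}

\begin{thebibliography}{99}

\bibitem{BV}
E.~Baer and A.~Vasseur,
{\sl A bound from below on the temperature for the Navier-Stokes-Fourier system},
SIAM J.\ Math.\ Anal., {\bf 45} (2013), 2046--2063; arXiv:1411.1365.

\bibitem{Br}
H.~Br\'ezis,
``Op\'erateurs Maximaux Monotones et Semi-groupes de Contractions dans les
Espaces de Hilbert'', North-Holland, Amsterdam, 1973.

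\bibitem{CC}
L.~Calatroni and P.~Colli,
{\sl Global solution to the Allen-Cahn equation with singular potentials and
dynamic boundary conditions},
Nonlinear Anal., {\bf 79} (2013), 12--27; arXiv:1206.6738.

\bibitem{CGRS}
P.~Colli, G.~Gilardi, E.~Rocca, and G.~Schimperna,
{\sl On a Penrose-Fife phase-field model with nonhomogeneous Neumann boundary
conditions for the temperature},
Differential Integral Equations, {\bf 17} (2004), 511--534.

\bibitem{CL}
P.~Colli and Ph.~Lauren\c cot,
{\sl Weak solutions to the Penrose-Fife phase field model for a class of
admissible heat flux laws},
Phys.~D, {\bf 111} (1998), 311--334.

\bibitem{DK}
A.~Damlamian and N.~Kenmochi,
{\sl Evolution equations generated by subdifferentials in the dual space of
$H^1(\Omega)$},
Discrete Contin.\ Dyn.\ Syst., {\bf 5} (1999), 269--278.

\bibitem{IKK}
A.~Ito, N.~Kenmochi, and M.~Kubo,
{\sl Non-isothermal phase transition models with Neumann boundary conditions},
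Nonlinear Anal., {\bf 53} (2003), 977--996.

\bibitem{KN}
N.~Kenmochi and M.~Niezg\'odka,
{\sl Systems of nonlinear parabolic equations for phase change problems},
Adv.\ Math.\ Sci.\ Appl., {\bf 3} (1993/94), 89--117.

\bibitem{MV}
A.~Mellet and A.~Vasseur,
{\sl A bound from below for the temperature in compressible Navier-Stokes
equations},
Monatsh.\ Math., {\bf 157} (2009), 143--161.

\bibitem{MRSS}
A.~Miranville, E.~Rocca, G.~Schimperna, and A.~Segatti,
{\sl The Penrose-Fife phase-field model with coupled dynamic boundary conditions},
Discrete Contin.\ Dyn.\ Syst., {\bf 34} (2014), 4259--4290; arXiv:1301.5563.

\bibitem{PF}
O.~Penrose and P.C.~Fife,
{\sl Thermodynamically consistent models of phase-field type for the kinetics of
phase transitions},
Phys.~D, {\bf 43} (1990), 44--62.

\bibitem{RS}
E.~Rocca and G.~Schimperna,
{\sl Universal attractor for a Penrose-Fife system with special heat flux law},
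Mediterr.\ J.~Math., {\bf 1} (2004), 109--121.

\bibitem{Sc}
G.~Schimperna,
{\sl Global and exponential attractors for the Penrose-Fife system},
Math.\ Models Methods Appl.\ Sci., {\bf 19} (2009), 969--991.

\bibitem{SSZ1}
G.~Schimperna, A.~Segatti, and S.~Zelik,
{\sl Asymptotic uniform boundedness of energy solutions to the Penrose-Fife model},
J.~Evol.\ Equ., {\bf 12} (2012), 863--890.

\bibitem{SSZ2}
G.~Schimperna, A.~Segatti, and S.~Zelik,
{\sl On a singular heat equation with dynamic boundary conditions},
arXiv:1302.5026.

\bibitem{Si}
J.~Simon,
{\sl Compact sets in the space $L^p(0,T;B)$},
Ann.\ Mat.\ Pura Appl.~(4), {\bf 146} (1987), 65--96.

\bibitem{St}
G.~Stampacchia,
{\sl Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre
\`a coefficients discontinus},
Ann.\ Inst.\ Fourier, {\bf 15} (1965), 189--257.

\end{thebibliography}
\end{document}
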